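\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Dir}{Dir}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bfk}{\mathbf{k}}
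\newcommand{\D}{\mathsf{D}}
\newcommand{\Kz}{\mathsf{K}_0}
\newcommand{\Lj}{\mathbf{L}j^{*}}
\newcommand{\Lone}{\mathbf{L}_1j^{*}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title[Nonexistence of phantoms on noncommutative rational surfaces]{Nonexistence of phantom categories on noncommutative rational surfaces with reduced anticanonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a noncommutative rational surface has no phantom categories if its anticanonical curve is reduced. In particular, Murai's conjecture on blow-ups holds for all iterated blow-ups of a noncommutative projective plane with smooth or nodal cubic. On a blow-up with non-reduced anticanonical curve, we show that a phantom would have nonzero Hochschild cohomology in degree $-1$.
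\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\bfk$ of characteristic zero. A \emph{phantom category} is a nonzero admissible subcategory of the derived category of a smooth projective variety whose Grothendieck group and Hochschild homology both vanish. Such categories were once expected not to exist \cite{Kuz09}. The first examples came from surfaces of general type \cite{GO,BBKS}.

For rational surfaces the answer seems to be governed by the anticanonical system. Pirozhkov \cite{Pir} excluded phantoms on del Pezzo surfaces, whereas Krah \cite{Kra} found one on the blow-up of $\bP^2$ at ten general points, which has no anticanonical curve. Borisov and Kemboi conjectured that an anticanonical curve always rules out phantoms \cite[Conjecture~1.3]{BK}. They proved the following statement when $\Pic(X)\to\Pic(E)$ is injective, and Ma, Xiong and Yang removed that hypothesis.

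\begin{theorem}[{\cite[Theorem~3.1]{BK}, \cite[Proposition~B.1]{MXY}}]\label{thm:commutative}
A smooth complex projective rational surface $X$ with a smooth anticanonical curve $E$ has no phantom categories.
\end{theorem}

Murai took up the question for noncommutative projective planes. These are the categories $\qgr(A)$ for three-dimensional quadratic Artin--Schelter regular algebras $A$, which are described by triples $(E,\sigma,\cL)$ \cite{ATV}. Here $\sigma$ is an automorphism of $E$, and $E$ is a plane cubic unless $\qgr(A)\simeq\coh\bP^2$.

\begin{theorem}[{\cite{Mur}}]\label{thm:murai}
If $E$ is a smooth cubic and $\sigma$ is a translation of infinite order, then $\D^b\qgr(A)$ has no phantom categories.
\end{theorem}

Van den Bergh \cite{VdB} showed how to blow up points of $E$, and Murai proposed the following counterpart of the Borisov--Kemboi conjecture.

\begin{conjecture}[{\cite{Mur}}]\label{conj:murai}
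No surface obtained from a noncommutative projective plane by blowing up points of the anticanonical curve has a phantom category.
\end{conjecture}

We study this conjecture for \emph{noncommutative rational surfaces} in the sense of Rains \cite{Rai19}, that is, for iterated blow-ups of noncommutative planes and noncommutative Hirzebruch surfaces. Each such surface $X$ comes with a commutative anticanonical curve $E$. We write $\D(X)=\D^b\coh X$.

\begin{theorem}[=Theorem~\ref{thm:main}, main result]\label{thm:intro}
Let $X$ be a noncommutative rational surface whose anticanonical curve is reduced. Then every admissible subcategory $\cB\subset\D(X)$ with $\Kz(\cB)=0$ is zero. In particular, $X$ has no phantom categories.
\end{theorem}

There is no condition on $\sigma$ or on the number of blow-ups, and the points need not be general. The curve may be singular and reducible, and it may have a cusp, a tacnode or a triple point. A commutative rational surface with a chosen anticanonical curve is a special case, so Theorem~\ref{thm:intro} contains Theorems~\ref{thm:commutative} and~\ref{thm:murai}.

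\begin{corollary}\label{cor:blowup}
Conjecture~\ref{conj:murai} holds for all iterated blow-ups of a noncommutative plane whose cubic is smooth or has only nodes. Singular and infinitely near centres are allowed. For the other reduced cubics it holds as long as no triple point of the anticanonical curve is blown up.
\end{corollary}

\begin{corollary}\label{cor:full}
For $X$ as in Theorem~\ref{thm:intro}, two admissible subcategories $\cB_1\subset\cB_2$ of $\D(X)$ with Grothendieck groups of the same rank are equal. In particular, every exceptional collection of length $\operatorname{rank}\Kz(\D(X))$ is full.
\end{corollary}

We do not prove Conjecture~\ref{conj:murai} when the anticanonical curve is non-reduced. In that case we obtain only the following weaker statement.

\begin{theorem}[=Theorem~\ref{thm:nonreduced}]\label{thm:intro2}
Let $X$ be any iterated blow-up of any noncommutative projective plane. If $\cB\subset\D(X)$ is a phantom category, then $\HH^{-1}(\cB)\neq0$.
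\end{theorem}

For instance, Krah's phantom has no Hochschild cohomology in negative degrees \cite{Kra,Kuz15}, so it occurs on none of these surfaces.

\subsection{Outline}
Section~\ref{sec:prelim} collects the facts that we use about noncommutative rational surfaces and spherical functors. Following Addington \cite{Add}, we attach to an admissible subcategory $\cB$ an autoequivalence $T_\cB$ of $\Perf E$. The strategy of studying $\cB$ through the objects $T_\cB(\cO_p)$ is due to Pirozhkov \cite{Pir}, and it is also that of \cite{BK,Mur}. Those papers use that a spherical object on an integral curve of genus one is determined up to shift by its class. This fails on reducible curves \cite{Opp}. In Section~\ref{sec:unipotent} we prove a substitute.

\begin{proposition}[=Corollary~\ref{cor:central}]
If $\Kz(\cB)=0$, then $T_\cB$ commutes with every endofunctor of $\Perf E$ built from the identity by shifts and cones.
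\end{proposition}

Our use of this property is modelled on Stallings' theorem that a homology equivalence preserves the nilpotent quotients of the fundamental group \cite{Sta}. It leads to the key step.

\begin{proposition}[=Proposition~\ref{prop:points}]
If $E$ is reduced and $\Kz(\cB)=0$, then $T_\cB(\cO_p)$ is an even shift of $\cO_p$ for every smooth point $p\in E$.
\end{proposition}

Section~\ref{sec:cycle} treats cycles of lines, using unipotent representations of a free group. Section~\ref{sec:additive} reduces the tacnode and the triple point to cycles by a deformation inside a family of K3 surfaces. Theorems~\ref{thm:intro} and~\ref{thm:intro2} are proved in Sections~\ref{sec:proof} and~\ref{sec:nonreduced}. Appendix~\ref{app} constructs the deformation of $\cB$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible subcategories and phantom categories}
All triangulated categories come with dg enhancements, and all functors between them are quasi-functors. Thus the functors $\cT_1\to\cT_2$ form a triangulated category $\Fun(\cT_1,\cT_2)$, and composition is exact in each variable \cite{Toe}. We write $\Hom^*$ for the sum of the morphism spaces of all degrees. If $\cT$ is smooth and proper with Serre functor $S_\cT$, then
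\begin{equation}\label{eq:HH}
\Hom^*(\id_\cT,S_\cT)\simeq\HH_*(\cT)^\vee ,
\end{equation}
because $S_\cT$ is given by the linear dual of the diagonal bimodule.

Suppose that $\cT$ is proper and has a full exceptional collection. Then $\cT$ is smooth, and it is admissible in the derived category of a smooth projective variety \cite[Theorem~5.8]{Orl}. The group $\Kz(\cT)$ is free of finite rank, and the Chern character $\Kz(\cT)\otimes\bfk\to\HH_*(\cT)$ is an isomorphism. Both sides are additive in semi-orthogonal decompositions. Hence, for admissible $\cB\subset\cT$,
\begin{equation}\label{eq:K0}
\Kz(\cB)\text{ is finite}\iff \Kz(\cB)=0\iff\HH_*(\cB)=0 .
\end{equation}

Given objects $G_1,\dots,G_r$ of a dg category, consider the dg subcategory on these objects that has all morphisms $G_i\to G_l$ for $i<l$, only the scalars for $i=l$, and no nonzero morphisms for $i>l$. We denote its pretriangulated hull by $\Dir(G_1,\dots,G_r)$.

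\subsection{Noncommutative rational surfaces}
We need only the following properties of these surfaces. See \cite{VdB}, \cite[Sections~4 and~7]{Rai19}, in particular Theorem~4.30 there and its proof, and \cite[Proposition~11.20]{Rai25}.

\begin{theorem}[Van den Bergh, Rains]\label{thm:surfaces}
Let $X$ be a noncommutative rational surface with anticanonical curve $E$.
\begin{enumerate}
\item The abelian category $\coh X$ is noetherian. The category $\D(X)$ is proper and has a full exceptional collection $(M_1,\dots,M_r)$.
\item The Serre functor of $\D(X)$ is $\theta[2]$ for an autoequivalence $\theta$ of $\coh X$.
\item There are a natural transformation $s\colon\theta\to\id$ and an exact fully faithful functor $j_*\colon\coh E\to\coh X$. The image of $j_*$ consists of the objects $M$ with $s_M=0$, and it is stable under $\theta^{\pm1}$. On bounded derived categories $j_*$ has a left adjoint $\Lj$, which takes values in $\Perf E$ and sends $\cO_X$ to $\cO_E$. There are exact triangles
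\[
\theta M\xrightarrow{s_M}M\to j_*\Lj M\to\theta M[1].
\]
\item The curve $E$ is isomorphic to an anticanonical divisor on a commutative rational surface. Blowing up a point of $X$ changes $E$ as in the commutative case: $E$ is replaced by its total transform minus the exceptional curve.
\item If $X$ is an $n$-fold blow-up of a plane, the collection in \textup{(1)} can be taken to consist of the pull-backs of
\[
\cO_{e_n}(-1),\dots,\cO_{e_1}(-1),\ \cO,\ \cO(1),\ \cO(2).
\]
Its Euler form is the same as in the commutative case, and $\Lj\cO(d)$ is a line bundle of degree $3d$. If the cubic is smooth, then pull-back commutes with $\Lj$, and $\Lj\cO_{e_i}(-1)$ is the skyscraper sheaf at a fixed translate of the $i$-th centre.
\end{enumerate}
\end{theorem}

By (3), for $H\in\coh X$ the complex $\Lj H$ has cohomology $j^*H$ in degree $0$ and $\Lone H$ in degree $-1$, where $j_*j^*H=\coker s_H$ and $j_*\Lone H=\ker s_H$. For $M\in\D(X)$ we therefore have exact sequences
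\begin{equation}\label{eq:ses}
0\to j^*H^i(M)\to H^i(\Lj M)\to\Lone H^{i+1}(M)\to0 .
\end{equation}

By (4), $H^0(\cO_E)=\bfk$ and $\omega_E\simeq\cO_E$, so the Serre functor of $\Perf E$ is $[1]$. If $E$ is reduced and reducible, adjunction shows that each component is a projective line meeting the rest of $E$ with multiplicity two. A reduced $E$ is thus one of Kodaira's curves:
\begin{itemize}
\item an integral curve of arithmetic genus one;
\item a cycle of $n\geq2$ projective lines (type $\mathrm{I}_n$);
\item two projective lines tangent at one point (type $\mathrm{III}$);
\item three concurrent lines in a plane (type $\mathrm{IV}$).
\end{itemize}
The last two curves are unique up to isomorphism. In each case $\Pic^0(E)$ is an elliptic curve, $\mathbb{G}_m$ or $\mathbb{G}_a$. The map $p\mapsto\cO_E(p)$ is a bijection from the smooth points of $E$ on a given component to a coset of $\Pic^0(E)$.

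\subsection{Spherical functors}
Let $F$ be a functor with left adjoint $L$ and right adjoint $R$. Its \emph{twist} $T$ and \emph{cotwist} $C$ are defined by the exact triangles
\begin{equation}\label{eq:twist}
FR\xrightarrow{\epsilon}\id\xrightarrow{\psi}T\to FR[1],
\qquad
\id\xrightarrow{\eta}RF\to C\to\id[1].
\end{equation}
One calls $F$ \emph{spherical} if $C$ is an equivalence and $R\simeq CL$. The twist of a spherical functor is an equivalence \cite[Theorem~2.3]{Add}; see also \cite{AL,Mea}.

Put $G_i=\Lj M_i$. The next lemma checks that the description of the cotwist of $\Lj$ holds at the dg level.

\begin{lemma}\label{lem:directed}
We have $\Hom^*(G_i,G_i)=\bfk\oplus\bfk[-1]$. The functor $\Lj$ is identified with the natural functor $\Dir(G_1,\dots,G_r)\to\Perf E$, and its cotwist is isomorphic to $S_{\D(X)}[-1]$ as a quasi-functor.
\end{lemma}

\begin{proof}
The cotwist corresponds to the bimodule
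\[
C(M,N)=\operatorname{Cone}\bigl(\RHom(M,N)\to\RHom(\Lj M,\Lj N)\bigr).
\]
By Theorem~\ref{thm:surfaces}, its cohomology is $\Hom^*(M,\theta N[1])\simeq\Hom^*(N,M)^\vee[-1]$. Taking $(M,N)=(M_i,M_l)$ with $i\leq l$ gives the first two assertions.

Serre duality on $E$ gives a morphism of bimodules
\[
\RHom(\Lj M,\Lj N)\simeq\RHom(\Lj N,\Lj M)^\vee[-1]\to\RHom(N,M)^\vee[-1].
\]
Its restriction to the diagonal bimodule vanishes by \eqref{eq:HH}, since $\D(X)$ has no Hochschild homology in odd degrees. So it factors through $C(M,N)$. For $M$ and $N$ in the exceptional collection, $\Lj$ is injective on $\Hom^*(N,M)$. The resulting map $C(M,N)\to\RHom(N,M)^\vee[-1]$ is then surjective on cohomology, and it is bijective by comparing dimensions. As the collection is full, we obtain an isomorphism of bimodules.
\end{proof}

\begin{corollary}[{cf.\ \cite[Proposition~2.1]{Add}}]\label{cor:spherical}
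Let $\cB\subset\D(X)$ be admissible. The restriction $F\colon\cB\to\Perf E$ of $\Lj$ is spherical with cotwist $S_\cB[-1]$. Hence its twist $T_\cB$ is an autoequivalence of $\Perf E$.
\end{corollary}

\begin{proof}
The right adjoint $R$ is $j_*$ followed by the right projection onto $\cB$. Restricting the bimodules of Lemma~\ref{lem:directed} to $\cB$ gives $C\simeq S_\cB[-1]$. The left adjoint is $L=S_\cB^{-1}R[1]$, so $CL\simeq R$.
\end{proof}

If $\Kz(\cB)=0$, then \eqref{eq:twist} shows that $T_\cB$ acts trivially on $\Kz(\Perf E)$. In particular it preserves ranks and determinants.

\section{Proof of the main theorem}

\subsection{Unipotent functors}\label{sec:unipotent}

\begin{definition}
An endofunctor of $\cT$ is \emph{unipotent} if it lies in the smallest triangulated subcategory of $\Fun(\cT,\cT)$ containing $\id_\cT$. An endofunctor $T$ is \emph{central} if $TU\simeq UT$ for every unipotent $U$.
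\end{definition}

\begin{proposition}\label{prop:central}
Let $F\colon\cB\to\cT$ be a functor with right adjoint $R$, twist $T$ and cotwist $C$. If $\Hom^*(\id_\cB,C)=0$, then $T$ is central.
\end{proposition}

\begin{proof}
By hypothesis the map
\[
\Hom^*(\id_\cB,\id_\cB)\to\Hom^*(\id_\cB,RF)\simeq\Hom^*(F,F)
\]
is bijective. So $N\mapsto FN$ is an equivalence from the category of unipotent endofunctors of $\cB$ to the triangulated subcategory of $\Fun(\cB,\cT)$ generated by $F$. The latter contains $UF$ for every unipotent endofunctor $U$ of $\cT$. We obtain an exact functor $U\mapsto N_U$ and isomorphisms $\alpha_U\colon FN_U\to UF$, natural in $U$, with $N_{\id}=\id$ and $\alpha_{\id}=\id$.

Consider the composite
\[
\beta_U\colon N_UR\xrightarrow{\eta N_UR}RFN_UR\xrightarrow{R\alpha_UR}RUFR\xrightarrow{RU\epsilon}RU .
\]
It is a morphism between exact functors of $U$, and it is the identity for $U=\id$. Hence it is invertible for every unipotent $U$. Naturality of $\epsilon$ and the identity $\epsilon F\circ F\eta=\id_F$ give
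\[
\epsilon U\circ F\beta_U=U\epsilon\circ\alpha_UR\colon\ FN_UR\to U .
\]
Thus the morphisms $\epsilon U$ and $U\epsilon$ have isomorphic cones. These cones are $TU$ and $UT$.
\end{proof}

\begin{corollary}\label{cor:central}
If $\cB\subset\D(X)$ is admissible and $\Kz(\cB)=0$, then $T_\cB$ is central.
\end{corollary}

\begin{proof}
The hypothesis of Proposition~\ref{prop:central} follows from Corollary~\ref{cor:spherical}, \eqref{eq:HH} and \eqref{eq:K0}.
\end{proof}

\subsection{Cycles of projective lines}\label{sec:cycle}
A finite-dimensional representation $V$ of a group is \emph{unipotent} if it is an iterated extension of trivial representations. We write $V^g$ for the subspace fixed by an element $g$.

\begin{lemma}\label{lem:free}
Let $\pi$ be a free group of finite rank at least two, let $\gamma$ be a member of a basis, and let $w\in\pi$. If $\dim V^w=\dim V^\gamma$ for every unipotent representation $V$ over $\bfk$, then $w$ is conjugate to a power of $\gamma$.
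\end{lemma}

\begin{proof}
In each dimension the hypothesis is a first-order statement about unitriangular matrices. By the Lefschetz principle we may take $\bfk=\bC$.

Realize $\pi$ as the fundamental group of a complete hyperbolic surface of genus zero in which $\gamma$ encircles a cusp and all other ends are funnels. This gives a faithful representation $\rho\colon\pi\to\mathrm{SL}_2(\mathbb{R})$ such that $\rho(\gamma)$ is unipotent and every element of trace $2$ is conjugate in $\pi$ to a power of $\gamma$.

Define a representation $\rho_z$ over $\bC(z)$ by setting $\rho_z(x)=1+z(\rho(x)-1)$ for $x$ in the basis. All matrices $\rho_z(g)$ are regular at $z=0$ and at $z=1$. Moreover $\rho_0$ is trivial and $\rho_1=\rho$. Hence $\rho_z$ defines a unipotent representation on $V_N=(\bC[z]/z^N)^2$. By the Smith normal form,
\[
\dim V_N^g=N\cdot\dim_{\bC(z)}\ker(\rho_z(g)-1)+O(1)\qquad(N\to\infty).
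\]
For $g=\gamma$ the kernel is nonzero, so it is nonzero for $g=w$. Therefore $\det(\rho_z(w)-1)=0$. Setting $z=1$ gives $\operatorname{tr}\rho(w)=2$.
\end{proof}

Let $E$ be a cycle of $n\geq2$ projective lines. We recall two results.

First, Burban and Drozd \cite{BD} constructed a fully faithful functor $\Perf E\to\Perf\Lambda$, where $\Lambda$ is a finite-dimensional gentle algebra; see also \cite[Section~1]{Opp}. The quiver $Q$ of $\Lambda$ is connected, with $3n$ vertices and $4n$ arrows, and the relations are paths of length two. We orient $Q$ so that a path from $x$ to $y$ gives a morphism $P_x\to P_y$ of indecomposable projective modules. Each component of $E$ corresponds to a pair of parallel arrows $a,c\colon x\to y$. The skyscraper sheaves of the smooth points on that component correspond exactly to the complexes
\begin{equation}\label{eq:point}
P_x\xrightarrow{a+\mu c}P_y,\qquad\mu\in\bfk^\times .
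\end{equation}

Second, the indecomposable objects of $\Perf\Lambda$ are, up to shift, precisely the string complexes and the band complexes \cite[Theorem~3]{BM}. A \emph{string complex} is given by a linear diagram whose vertices are indecomposable projective modules. Its edges, which may point either way, are nonzero paths of positive length, and they form the differential. A \emph{band complex} $B(w,J)$ is given by a cyclic diagram of the same kind. Its edges concatenate to a nontrivial cyclically reduced closed walk $w$ in the graph $Q$, which is not a proper power. Every vertex is tensored with $\bfk^m$, and one edge is tensored with an invertible Jordan block $J$ of size $m$. The same recipe defines $B(w,J)$ for any invertible matrix $J$, and the result has one indecomposable summand for each Jordan block of $J$.

\begin{proposition}\label{prop:cycle}
Let $E$ be a cycle of $n\geq2$ projective lines, and let $T$ be a fully faithful central endofunctor of $\Perf E$. For every smooth point $p$, the object $T(\cO_p)$ is a shift of $\cO_q$ for a smooth point $q$ on the same component as $p$.
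\end{proposition}

\begin{proof}
Let $\pi$ be the fundamental group of the graph $Q$, which is free of rank $n+1$. Regard a representation $V$ of $\pi$ as a local system on $Q$. Define an endofunctor $U_V$ of $\Perf\Lambda$ by sending $P_x$ to $V_x\otimes P_x$ and a path $\xi$ to $V(\xi)\otimes\xi$. This is well defined because the relations are paths. Short exact sequences of local systems give exact triangles of functors, and the trivial local system of rank one gives the identity. So for unipotent $V$, the functor $U_V$ preserves $\Perf E$ and restricts to a unipotent endofunctor of it.

Trivializing $V$ along a linear diagram shows that $U_V$ sends a string complex $Y$ to $Y^{\oplus\dim V}$. Along a cyclic diagram only the monodromy remains, so
\[
U_VB(w,J)\simeq B(w,J\otimes V(w)).
\]
By \eqref{eq:point}, $\cO_p$ is a band complex with $m=1$ on the walk $\gamma$ formed by $a$ and $c^{-1}$. This walk is an embedded loop, so it represents a member of a basis of $\pi$. For unipotent $V$ the object $U_V(\cO_p)$ thus has $\dim V^\gamma$ indecomposable summands.

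Put $Y=T(\cO_p)$. Then $\End(Y)=\bfk$. As $T$ is central and fully faithful, $U_VY\simeq TU_V(\cO_p)$ also has $\dim V^\gamma$ indecomposable summands. Choosing $V$ with $V(\gamma)\neq1$ shows that $Y$ is not a string complex. So $Y$ is a shift of a band complex $B(w,J)$. The block $J$ has size one, since otherwise its nilpotent part would give a nonzero nilpotent element of $\End(Y)$. Counting summands now gives $\dim V^w=\dim V^\gamma$ for all unipotent $V$.

By Lemma~\ref{lem:free}, $w$ is conjugate to a power of $\gamma$. It is nontrivial, cyclically reduced and not a proper power, so it equals $\gamma^{\pm1}$ up to rotation. Hence $Y$ is a shift of one of the complexes \eqref{eq:point}.
\end{proof}

\subsection{Tacnodes and triple points}\label{sec:additive}
Put $\fo=\bfk[[\lambda]]$, and let $K$ be an algebraic closure of its fraction field. The subscripts $0$ and $K$ denote derived base change to $\bfk$ and to $K$. The following proposition, in which $E$ need not be reduced, is proved in Appendix~\ref{app}.

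\begin{proposition}\label{prop:deform}
Let $\cB\subset\D(X)$ be admissible with $\Kz(\cB)=0$. Let $\cE$ be a flat projective $\fo$-scheme with special fibre $E$.
\begin{enumerate}
\item The objects $G_i$ lift to objects $\widetilde G_i\in\Perf\cE$.
\item The category $\Dir(\widetilde G_1,\dots,\widetilde G_r)$ has a semi-orthogonal component $\widetilde\cB$, smooth and proper over $\fo$, with $\widetilde\cB_0=\cB$ and $\HH_*(\widetilde\cB_K)=0$.
\item There is an $\fo$-linear endofunctor $\widetilde T$ of $\Perf\cE$ such that $\widetilde T_0\simeq T_\cB$ and $\widetilde T_K$ is fully faithful and central.
\end{enumerate}
\end{proposition}

Let $E$ be of type $\mathrm{III}$ or $\mathrm{IV}$. We deform it to a cycle inside a family of K3 surfaces. Choose $f\in\bfk[t]$ with simple roots and $f(0)=0$, of degree $8$ in type $\mathrm{III}$ and of degree $6$ in type $\mathrm{IV}$. Consider the Weierstrass fibration over $\bP^1_\fo$ given by
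\[
y^2=x\bigl(x^2+\lambda x+f(t)\bigr)\quad(\mathrm{III}),
\qquad
y\bigl(y+\lambda x+f(t)\bigr)=x^3\quad(\mathrm{IV}).
\]
It is smooth over $\fo$ outside the sections $x=y=f(t)=0$. Near these sections the expression in brackets serves as a coordinate $u$ in place of $t$, and the equations become $y^2=xu$ and $yu=x^3$. Blowing up the sections therefore gives a smooth projective family $\cS$ of elliptic K3 surfaces over $\fo$.

Let $i\colon\cE\to\cS$ be the fibre $t=0$. In the chart with $v=y/x$ and $v'=u/x$, it has the equation
\[
x(v^2-x-\lambda)=0\quad(\mathrm{III}),
\qquad
vv'(v'-v-\lambda)=0\quad(\mathrm{IV}).
\]
Thus $\cE_0\simeq E$, the curve $\cE_K$ is a cycle of two or three lines, and every component of $\cE$ is a projective line over $\fo$. In particular, every component of $E$ deforms with $\cS$.

\begin{lemma}\label{lem:flat}
Let $Z\in\Perf\cS$. If $Z_0$ is supported on $E$ and $\Ext^1(Z_0,Z_0)=0$, then the cohomology sheaves of $Z$ are flat over $\fo$.
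\end{lemma}

\begin{proof}
We use the following consequence of Nakayama's lemma. If $M,N\in\Perf\cS$ and $\Ext^{l+1}(M_0,N_0)=0$, then $\Ext^l(M,N)\to\Ext^l(M_0,N_0)$ is surjective. We also use Mukai's lemma \cite[Section~2]{Muk}: if a sheaf $H$ on a K3 surface is rigid, meaning $\Ext^1(H,H)=0$, and $H'\subset H$ satisfies $\Hom(H',H/H')=0$, then $H'$ and $H/H'$ are rigid.

We first show that every rigid sheaf $H\neq0$ on $\cS_0$ supported on $E$ has a flat lift to $\cS$. A nonzero sheaf of finite length is not rigid, so $H$ is pure of dimension one by Mukai's lemma. Fix a polarization and argue by induction on the degree of $c_1(H)$. If $H$ is not semistable, let $H'$ be its maximal destabilizing subsheaf. Otherwise choose a stable subsheaf $N$ with the same reduced Hilbert polynomial, and let $H'$ be the largest subsheaf of $H$ that is an iterated extension of $N$. In both cases $\Hom(H',H/H')=0$.

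If $H'\neq H$, then $H'$ and $H/H'$ are rigid and lift by induction. The extension lifts too, since $\Ext^2(H/H',H')=0$ by Serre duality.

If $H'=H$, then $\chi(H,H)>0$ gives $\chi(N,N)>0$. The Euler form is even, so $N$ is rigid and $H$ is a direct sum of copies of $N$. The trace $\Ext^2(N,N)\to H^2(\cO_{\cS_0})$ is bijective. At each order it takes the obstruction to lifting $N$ to the obstruction to lifting $\det N$ \cite{LO}. The line bundle $\det N$ is given by a combination of components of $E$, so it lifts to $\cS$. Its lift to each order is unique because $H^1(\cO_{\cS_0})=0$. Hence $N$ lifts to all orders, and it lifts to $\cS$ by Grothendieck's existence theorem.

Now consider the spectral sequence
\[
E_2^{a,b}=\bigoplus_l\Ext^a\bigl(H^l(Z_0),H^{l+b}(Z_0)\bigr)\Rightarrow\Ext^{a+b}(Z_0,Z_0).
\]
On a smooth surface the term $E_2^{1,0}$ survives. So every $H^l(Z_0)$ is rigid and has a flat lift. The truncation $\tau_{\leq l}Z_0$ is determined by a class in $\Ext^1(H^l(Z_0)[-l],\tau_{<l}Z_0)$, and the corresponding $\Ext^2$ vanishes for dimension reasons. Lifting these classes one at a time gives $Z'\in\Perf\cS$ with flat cohomology sheaves and $Z'_0\simeq Z_0$. As $\Ext^1(Z_0,Z_0)=0$, this isomorphism lifts to a morphism $Z'\to Z$. The lift is an isomorphism because $\cS$ is proper over $\fo$.
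\end{proof}

\begin{proposition}\label{prop:points}
Suppose that $E$ is reduced and that $\cB\subset\D(X)$ is admissible with $\Kz(\cB)=0$. For every smooth point $p\in E$ we have $T_\cB(\cO_p)\simeq\cO_p[m]$ for an even integer $m$.
\end{proposition}

\begin{proof}
Write $T=T_\cB$. It suffices to show that $T(\cO_p)\simeq\cO_q[m]$ for some smooth point $q$ and some $m$. Indeed, comparing determinants then shows that $m$ is even and $q=p$.

On an integral $E$, every spherical object is a shift of a vector bundle or of the skyscraper sheaf of a smooth point \cite[Proposition~4.13]{BKr}. This settles the integral case, as $T(\cO_p)$ is spherical of rank zero. Cycles are covered by Corollary~\ref{cor:central} and Proposition~\ref{prop:cycle}.

Let $E$ be of type $\mathrm{III}$ or $\mathrm{IV}$. Take $i\colon\cE\to\cS$ as above and $\widetilde T$ as in Proposition~\ref{prop:deform}. Let $\cC$ be the component of $\cE$ through $p$, and let $\cL$ be a line bundle on another component $\cC'$. Since $\cS$ is smooth and proper over $\fo$, there is an object $Z\in\Perf\cS$ with
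\begin{equation}\label{eq:Z}
\RHom_\cS(G,Z)\simeq\RHom_\cE\bigl(\widetilde T(\mathbf{L}i^*G),\cL\bigr)\qquad(G\in\Perf\cS);
\end{equation}
see \cite[Lemma~2.8]{TV}. The same formula holds after base change to $\bfk$ or to $K$.

Extend $T$ to an autoequivalence of the unbounded derived category of quasi-coherent sheaves. Then $Z_0\simeq i_*T^{-1}\cL_0$. The normal bundle of $E$ in $\cS_0$ is trivial, so $U=\mathbf{L}i^*i_*$ fits in an exact triangle $\id[1]\to U\to\id\to\id[2]$. Thus $U$ is unipotent. By Corollary~\ref{cor:central} it commutes with $T$ on $\Perf E$, and so do their extensions to the unbounded category. Therefore
\[
\Hom^*(Z_0,Z_0)\simeq\Hom^*(UT^{-1}\cL_0,T^{-1}\cL_0)\simeq\Hom^*(U\cL_0,\cL_0)\simeq\Hom^*(i_*\cL_0,i_*\cL_0).
\]
The last space is $\bfk\oplus\bfk[-2]$, because $\cC'_0$ is a $(-2)$-curve. By Lemma~\ref{lem:flat}, the support of $Z$ is the closure of its generic fibre.

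Apply \eqref{eq:Z} over $K$ to skyscraper sheaves. It shows that $Z_K$ vanishes outside $\cE_K$. By Proposition~\ref{prop:cycle} for $\widetilde T_K$, it also vanishes at the smooth points of $\cE_K$ on $\cC_K$. So $Z$ is supported on the components of $\cE$ other than $\cC$, and $Z_0$ vanishes at $p$.

Since $U(\cO_p)\simeq\cO_p\oplus\cO_p[1]$, formula \eqref{eq:Z} now gives $\Hom^*(T(\cO_p),\cL_0)=0$. This holds for all $\cC'\neq\cC$ and all $\cL$, so the support of $T(\cO_p)$ meets no component other than $\cC_0$. It is therefore a finite set of smooth points. An object with such support and with endomorphism ring $\bfk$ is a shifted skyscraper sheaf.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}\label{sec:proof}
In this section $E$ is reduced and $\cB\subset\D(X)$ is admissible with $\Kz(\cB)=0$. We keep the notation $F$, $R$ and $T=T_\cB$ of Corollary~\ref{cor:spherical}.

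As in \cite{BK,Mur}, we work at points of $E$ that $\Kz(\D(X))$ does not see. The line bundles $\det\Lj M$ with $M\in\D(X)$ form a finitely generated subgroup $\Pi\subset\Pic(E)$. The group $\Pic^0(E)$ is nonzero and divisible, so $\Pi$ contains none of its cosets. Hence every component of $E$ contains a smooth point $p$ with $\cO_E(p)\notin\Pi$.

\begin{lemma}\label{lem:vanish}
If $p$ is a smooth point with $\cO_E(p)\notin\Pi$, then $R(\cO_p)=0$.
\end{lemma}

\begin{proof}
Put $M=R(\cO_p)$. By Proposition~\ref{prop:points} there is an exact triangle
\[
\Lj M\to\cO_p\xrightarrow{\psi}\cO_p[m]\to\Lj M[1]
\]
with $m$ even. If $\psi\neq0$, then $m=0$ and $\psi$ is invertible. In that case $\End(M)=\Hom(\Lj M,\cO_p)=0$, and we are done. So assume that
\begin{equation}\label{eq:split}
\Lj M\simeq\cO_p\oplus\cO_p[m-1].
\end{equation}
We derive a contradiction.

Let $\cP\subset\coh X$ be the Serre subcategory of iterated extensions of the simple objects $j_*\cO_x$ with $x\in E$. It is stable under $\theta^{\pm1}$. Let $H$ be a cohomology object of $M$. By \eqref{eq:ses} and \eqref{eq:split}, each of $j^*H$ and $\Lone H$ is either $0$ or $\cO_p$. As $\coh X$ is noetherian, $H$ has a largest subobject $H'$ in $\cP$. Put $H''=H/H'$. The exact sequence
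\[
\Lone H\to\Lone H''\to j^*H'
\]
shows that $\Lone H''$ has finite length. Then $j_*\Lone H''$ is a subobject of $\theta H''$ lying in $\cP$, so it is zero. Thus $\Lj H''$ is a sheaf and a quotient of $j^*H$. It is not $\cO_p$, by the choice of $p$. Hence $\Lj H''=0$.

If $\Lj N=0$, then $\Hom^*(N,\cP)=0$ by adjunction, and $\Hom^*(\cP,N)=0$ by Serre duality. So the direct sums $M'\oplus M''$, where $M'$ has cohomology in $\cP$ and $\Lj M''=0$, form a triangulated subcategory. It contains all cohomology objects of $M$, so $M=M'\oplus M''$ is of this form. The summand $M''$ lies in $\cB$, and $\Hom(M'',M)=\Hom(\Lj M'',\cO_p)=0$. Therefore $M''=0$, and all cohomology objects of $M$ lie in $\cP$.

For $0\neq H\in\cP$ we have $j^*H\neq0$, since $H$ has a quotient $j_*\cO_x$. The kernel and cokernel of $s_H$ have the same length, so $\Lone H\neq0$ as well. By \eqref{eq:ses} and \eqref{eq:split}, $M$ has exactly one nonzero cohomology object $H$. Since $\chi(\cO_X,j_*\cO_x)=1$ for every $x$, we get
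\[
\chi(\cO_X,M)=\pm\operatorname{length}(H)\neq0 .
\]
This contradicts $\Kz(\cB)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a noncommutative rational surface with reduced anticanonical curve $E$. If $\cB\subset\D(X)$ is admissible and $\Kz(\cB)=0$, then $\cB=0$.
\end{theorem}

\begin{proof}
Let $M\in\cB$. For $p$ as in Lemma~\ref{lem:vanish} we have $\Hom^*(FM,\cO_p)=0$. So the support of $FM$ contains no component of $E$, and it is finite.

In particular, the morphism $\psi\colon\cO_E\to Y:=T(\cO_E)$ is invertible outside a finite set. As $Y$ has rank one, the trace gives a splitting $Y^\vee\otimes^{\mathbf L}Y\simeq\cO_E\oplus W$, where $W$ has finite support. We have $\Hom^*(Y,Y)\simeq H^*(E,\cO_E)$, so $H^*(E,W)=0$ and $W=0$. All derived fibres of $Y$ are therefore one-dimensional, and $Y$ is a line bundle. Since $T$ preserves determinants, $Y\simeq\cO_E$. Thus $\psi$ is a nonzero scalar, and $FR(\cO_E)=0$. By adjunction $\End(R(\cO_E))=0$, so $R(\cO_E)=0$.

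It follows that $\Hom^*(FM,\cO_E)=0$ for all $M\in\cB$. As $FM$ has finite support, $FM=0$. Hence $\theta M\simeq M$, and Serre duality gives $\Hom^*(\cB^\perp,M)=0$. So $\D(X)=\cB^\perp\oplus\cB$. Each exceptional object $M_i$ is indecomposable and has nonzero class, so it lies in $\cB^\perp$. These objects generate $\D(X)$, and therefore $\cB=0$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:blowup} and~\ref{cor:full}]
By Theorem~\ref{thm:surfaces}(4), blowing up a point of multiplicity $\mu$ replaces $E$ by its strict transform plus $\mu-1$ times the exceptional curve. A reduced curve stays reduced when $\mu\leq2$, and a curve with at most nodes again has at most nodes. This gives Corollary~\ref{cor:blowup}. For Corollary~\ref{cor:full}, apply \eqref{eq:K0} and Theorem~\ref{thm:main} to the admissible subcategory $\cB_1^\perp\cap\cB_2$.
\end{proof}

\subsection{Non-reduced anticanonical curves}\label{sec:nonreduced}

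\begin{theorem}\label{thm:nonreduced}
Let $X$ be an iterated blow-up of a noncommutative projective plane, with arbitrary anticanonical curve $E$. If $\cB\subset\D(X)$ is a phantom category, then $\HH^{-1}(\cB)\neq0$.
\end{theorem}

\begin{proof}
We first smooth $E$. By Theorem~\ref{thm:surfaces}(4), it arises from a cubic in the commutative plane by a sequence of blow-ups. Deform that cubic over $\fo$ so that the generic fibre is smooth. By flatness, the first centre extends to a section of this family of curves after a finite extension of $\fo$, which is again a power series ring. Blow up the section in the ambient family of surfaces, and subtract the exceptional divisor from the total transform. The result is a flat family of curves with the same generic fibre. Repeating this step gives a flat projective family $\cE$ with $\cE_0\simeq E$ and $\cE_K$ an elliptic curve.

Apply Proposition~\ref{prop:deform} to the collection in Theorem~\ref{thm:surfaces}(5). The objects $(\widetilde G_i)_K$ are spherical by semicontinuity. The last three are line bundles of degrees $0$, $3$ and $6$. Each of the others has the same Euler pairing with all three line bundles. So it has rank zero and is a shifted skyscraper sheaf.

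For a line bundle $\cL$ of degree three on $\cE_K$, the map $\sigma\mapsto\sigma^*\cL\otimes\cL^{-1}$ from translations to $\Pic^0(\cE_K)$ is surjective. Hence, after a common twist, our three line bundles are the restrictions of $\cO,\cO(1),\cO(2)$ from a plane over $K$ with cubic $\cE_K$, possibly the commutative one \cite{ATV}. Blow up this plane at the points that produce the given skyscraper sheaves, and call the result $X'$. Lemma~\ref{lem:directed} gives
\[
\Dir(\widetilde G_1,\dots,\widetilde G_r)_K\simeq\D(X').
\]
By \eqref{eq:K0} and Theorem~\ref{thm:main}, $\widetilde\cB_K=0$.

The Hochschild cochain complex of $\widetilde\cB$ over $\fo$ is perfect and commutes with base change. So $\HH^0(\widetilde\cB/\fo)$ is a torsion module, and it is nonzero because $\cB\neq0$. The exact sequence
\[
\HH^{-1}(\cB)\to\HH^0(\widetilde\cB/\fo)\xrightarrow{\lambda}\HH^0(\widetilde\cB/\fo)
\]
now shows that $\HH^{-1}(\cB)\neq0$.
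\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:deform}}\label{app}

Semi-orthogonal decompositions are known to deform in smooth proper families of schemes \cite{BOR}. We give a direct proof of the version that we need.

\begin{lemma}\label{lem:lift}
Let $\cT$ be a proper dg category over $\fo$ with a full exceptional collection $(N_1,\dots,N_r)$, where $\RHom(N_i,N_i)\simeq\fo$. Every admissible subcategory $\cB\subset\cT_0$ is the special fibre of a semi-orthogonal component of $\cT$.
\end{lemma}

\begin{proof}
Taking a semi-free resolution, we may assume that the $N_i$ form a directed dg category whose morphism complexes are free of finite rank over $\fo$. Objects of $\cT$ are then twisted complexes $(\bigoplus V_i\otimes N_i,\delta)$. Here the $V_i$ are graded free modules of finite rank, $\delta$ has degree one, and $d\delta+\delta^2=0$.

Put $N=\bigoplus N_i$, and let $P\to N_0\to Q\to P[1]$ be the exact triangle with $P\in\cB$ and $Q\in\cB^\perp$. Then $N_0$ is homotopy equivalent to a twisted complex $(P\oplus Q,\delta_0)$ in which the component of $\delta_0$ from $P$ to $Q$ is zero.

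Call a twisted complex over $\bfk$ minimal if its differential has no components $N_i\to N_i$. By Gaussian elimination, every twisted complex over $\bfk$ is isomorphic to the sum of a minimal one and of cones of identity morphisms. A homotopy equivalence between minimal ones is triangular with invertible diagonal, so it is an isomorphism. Thus $(P\oplus Q,\delta_0)$ is isomorphic to the sum of $N_0$ and of cones of identities. Lift this isomorphism to an invertible map of the underlying graded objects over $\fo$. Transporting the differential gives a lift $\delta$ of $\delta_0$ whose twisted complex is homotopy equivalent to $N$.

Suppose that the component of $\delta$ from $P$ to $Q$ is $\lambda^nc$ with $n\geq1$. The equation $d\delta+\delta^2=0$ shows that $c\bmod\lambda$ is a cocycle in the morphism complex from $P$ to $Q$. That complex is acyclic. So a gauge transformation of the form $1+\lambda^nh$ makes the component divisible by $\lambda^{n+1}$. These transformations converge $\lambda$-adically, and in the limit the component vanishes. We obtain an exact triangle $\widetilde P\to N\to\widetilde Q\to\widetilde P[1]$ lifting the given one.

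By Nakayama's lemma $\Hom^*(\widetilde P,\widetilde Q)=0$. As $N$ generates $\cT$, the thick subcategories generated by $\widetilde Q$ and by $\widetilde P$ form a semi-orthogonal decomposition. The second has special fibre $\cB$, because $P$ generates $\cB$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deform}]
By Lemma~\ref{lem:directed}, $\Ext^l(G_i,G_i)=0$ for $l\neq0,1$. So $G_i$ lifts to all orders, and the formal lift is algebraizable \cite[Section~3]{Lie}. This proves (1).

The category $\cT=\Dir(\widetilde G_1,\dots,\widetilde G_r)$ is smooth and proper over $\fo$. By Lemma~\ref{lem:directed}, the functor $\cT\to\Perf\cE$ has special fibre $\Lj$. Lemma~\ref{lem:lift} gives a component $\widetilde\cB$, which is again smooth and proper. Its Hochschild chain complex is perfect over $\fo$ and has acyclic special fibre by \eqref{eq:K0}. So it is acyclic, which proves (2).

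Let $\widetilde F\colon\widetilde\cB\to\Perf\cE$ be the induced functor. For $G\in\Perf\cE$, the module $\RHom(\widetilde F(-),G)$ takes values in perfect complexes over $\fo$, so it is representable \cite[Lemma~2.8]{TV}. Hence $\widetilde F$ has a right adjoint that commutes with base change. The same is then true of its twist $\widetilde T$ and its cotwist $\widetilde C$, so $\widetilde T_0\simeq T_\cB$.

For $G,G'\in\Perf\cE$, the map $\RHom(G,G')\to\RHom(\widetilde TG,\widetilde TG')$ is a map of perfect complexes over $\fo$. Its special fibre is invertible by Corollary~\ref{cor:spherical}, so it is invertible. Thus $\widetilde T$ is fully faithful, and so is $\widetilde T_K$.

Finally, $\RHom(\id_{\widetilde\cB},\widetilde C)$ is a perfect complex that commutes with base change. Its special fibre vanishes by Corollary~\ref{cor:spherical}, \eqref{eq:HH} and \eqref{eq:K0}. So it vanishes, and $\widetilde T_K$ is central by Proposition~\ref{prop:central}.
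\end{proof}

\end{document}
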